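\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\TT{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title[Undecidability of blow-up for the Euler equations]{Undecidability of blow-up for the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a smooth solution to the unforced Euler equations blows up in finite time. More precisely, we construct a Riemannian metric on the torus of dimension $24$, as close as desired to the flat one, and an affine line of smooth initial data with the following property. A Turing machine with a given input determines a rational point of this line, and the solution issuing from that point becomes singular if and only if the machine halts. If the machine runs forever, the solution is global and all its derivatives stay bounded. This settles a question raised by Cardona, Miranda and Peralta-Salas. The fluid performs the computation step by step and, upon halting, produces an exact copy of a prescribed three-dimensional Euler flow. For this flow we take the singular solution of Alp\"oge, Buckmaster and Coiculescu.
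\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

When the orbits of a dynamical system can reproduce the steps of an arbitrary Turing machine, the system is called Turing complete, and it inherits the undecidability of the halting problem. This happens for Moore's generalized shifts~\cite{Mo}, for light rays among mirrors and lenses~\cite{RTY}, and for potential wells and nonlinear waves~\cite{T1}.

In hydrodynamics the subject is tied to the formation of singularities. Tao proposed in~\cite{T0} to obtain blow-up by programming a fluid to build smaller and faster copies of itself, and he explored this idea for the Euler equations on compact manifolds of high dimension in~\cite{T2,T3}. Turing complete steady flows have since been found in dimension three~\cite{CMPP,DGMP}, and machines have been simulated by Navier--Stokes flows driven by an external force~\cite{OA2}. For the unforced time dependent Euler equations, Cardona, Miranda and Peralta-Salas~\cite{CMP} used the embedding theorems of~\cite{T2,TL} to prove Turing completeness on a manifold whose dimension they estimate by $10^{35}$. These computing flows are smooth for all time, and the undecidable property is that a trajectory enters an open set. The authors of~\cite{CMP} asked whether blow-up itself is undecidable.

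Smooth Euler flows are now known to develop singularities. This was shown by Chen and Hou in a domain with boundary~\cite{CH}, and in recent preprints by OpenAI on $\RR^3$~\cite{OA1} and by Alp\"oge, Buckmaster and Coiculescu on $\TT^3$~\cite{ABC}. Our aim is to put such a singularity under the control of a fluid computer, and so to answer the question of~\cite{CMP}.

On a closed Riemannian manifold $(M,g)$, the Euler equations for the velocity $X$ and the pressure $P$ read
\begin{equation}\label{eq:euler}
\partial_tX+\nabla_XX=-\nabla P\,,\qquad \Div X=0\,.
\end{equation}
We write $\mathfrak X^\infty_{vol}(M)$ for the space of smooth divergence-free fields. Each datum in this space has a unique maximal smooth solution~\cite{EM}. The solution \emph{blows up} if its lifespan is finite.

\begin{theorem}\label{T.main}
There exist a smooth metric $g$ on $\TT^{24}$, arbitrarily close to the flat metric in the $C^\infty$ topology, and fields $Y_0,Y_1\in\mathfrak X^\infty_{vol}(\TT^{24})$ with the following property. From any Turing machine and any finite input one can compute a rational number $\xi$ such that the solution to the Euler equations with initial datum
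\[
Y_0+\xi Y_1
\]
blows up if the machine halts, and is global and bounded in every $C^k$ norm if it does not. In particular, the set of rational $\xi$ for which this solution blows up is undecidable.
\end{theorem}

\begin{remark}
The digits of $\xi$ are the symbols on the input tape of a fixed universal machine, and the lifespan of the solution is comparable to the running time of that machine. Taking products with flat tori gives the same result on $\TT^n$ for every $n\geq24$.
\end{remark}

For instance, there is a rational $\xi$ for which global regularity is equivalent to the consistency of ZFC, and no computable function of $\xi$ bounds the finite lifespans. Undecidability of blow-up was known for ordinary differential equations~\cite{GBC,Hu}, and for focusing Schr\"odinger equations when the algorithm sees the datum through samples~\cite{BH}. It matters that $\xi$ is an exact rational number. If data were given by programs, one could simply multiply a singular datum by the computable real that equals $2^{-N}$ when a machine halts in $N$ steps and $0$ when it never halts. This would only reflect that real numbers cannot be tested for equality, and it would apply just as well to $\dot x=x^2$.

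The field $Y_0$ contains a fixed singular datum, which we do not know to be computable. Our second result shows that this is not the source of the undecidability.

\begin{theorem}\label{T.oracle}
In Theorem~\ref{T.main} one can choose $g,Y_0,Y_1$ so that the blow-up problem for rational $\xi$ remains undecidable for algorithms that can query $g$, $Y_0$, $Y_1$ and all their derivatives to any precision.
\end{theorem}

The proof has three parts. First we simulate the machine by a mass point in $\RR^4$, in a potential that is essentially a sum of four functions of one variable. The point behaves like a light ray crossing prisms, an idea that we take from~\cite{RTY}. Next we realize this motion as a rigid translation of a fluid whose particles carry conserved charges. The charges are momenta in additional dimensions, as in the Kaluza--Klein construction~\cite{HMR} and in~\cite{T3}. Finally, when the machine halts, some of the charges cross a field that sets the fluid in a prescribed motion. We cannot assume that the singular solution is stable, so this motion has to be reached exactly, and approximation results such as that of~\cite{T3} do not suffice.

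We stress that the singularity is the one constructed in~\cite{ABC}, not the self-replicating machine envisaged by Tao. Apart from that theorem and classical facts, the proof is self-contained. It does not cover flat metrics or dimension three.

\section{Turing machines and blow-up}\label{S:TM}

In this section we fix our conventions on Turing machines and state the precise form of the main theorem.

The alphabet is $\Sigma=\{0,\dots,9\}$, where $0$ is the blank symbol. A machine $T$ has states $0,\dots,m$, of which $0$ is initial and $m\geq1$ is halting, and a transition function
\[
\delta:\{0,\dots,m-1\}\times\Sigma\longrightarrow\{1,\dots,m\}\times\Sigma\times\{-1,0,1\}\,.
\]
Thus the initial state is never visited again, which can always be arranged by duplicating it. A configuration is a pair $(k,s)$ formed by a state and a tape $s\in\Sigma^\ZZ$. If $k<m$ and $\delta(k,s_0)=(k',s_0',\varepsilon)$, its \emph{successor} has state $k'$, and its tape is obtained by writing $s_0'$ in cell $0$ and then moving the content of each cell $i$ to cell $i-\varepsilon$. An \emph{input} is a tape with $s_i=0$ for $i<0$. It may have infinitely many non-blank symbols.

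As in~\cite{Mo}, we encode the two halves of a tape by real numbers. With $b=1000$, set
\[
\xi(s)=\sum_{i\geq0}s_ib^{-i}\,,\qquad \xi^-(s)=\sum_{i\geq0}s_{-1-i}b^{-i}\,.
\]
A \emph{code} of $(k,s)$ is a point $q=(10k+\xi^-(s),\,\xi(s),\,q_3)\in\RR^3$, where $q_3\in[0,100m]$ is arbitrary. Let $K_T$ be the compact set of codes with $k<m$. We denote by $[r]$ the integer nearest to $r$.

\begin{lemma}\label{L:step}
There are increasing affine maps $f_n^1,f_n^2$ of $\RR$, $0\leq n<100m$, with the following property. For $q\in K_T$, the linear substitution
\[
q_3\mapsto \frac{q_3}{2000m}+10q_1+q_2
\]
leaves $q_3$ within $1/5$ of an integer $n\in[0,100m)$. If it is followed by $q_1\mapsto f^1_n(q_1)$ and $q_2\mapsto f^2_n(q_2)$, the result is a code of the successor configuration.
\end{lemma}

\begin{proof}
Put $n=100k+10s_{-1}+s_0$. Since $0\leq10q_1+q_2-n\leq99/999$, the new value of $q_3$ lies in $[n,n+0.15]\subset[0,100m]$. The integer $n$ determines $k,s_{-1},s_0$, and hence $k',s_0',\varepsilon$. The pair $(l,r)=(\xi^-(s),\xi(s))$ has to be replaced by
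\[
(l,\ r-s_0+s_0')\,,\quad \Big(s_0'+\frac lb,\ b(r-s_0)\Big)\quad\text{or}\quad\Big(b(l-s_{-1}),\ s_{-1}+\frac{r-s_0+s_0'}{b}\Big)
\]
when $\varepsilon=0$, $1$ or $-1$, respectively. Since $q_1=10k+l$ and $q_2=r$, these formulas define $f_n^1$ and $f_n^2$.
\end{proof}

The core of the article is the following statement, which does not involve singularities.

\begin{theorem}\label{T.launch}
For each Turing machine $T$ there are a metric $g$ on $\TT^{24}=\TT^3\times\TT^{21}$, arbitrarily $C^\infty$-close to the flat one, and a field $Y_1\in\mathfrak X^\infty_{vol}(\TT^{24})$ with the following property. Let $v$ be a smooth solution to the Euler equations on the flat torus $\TT^3$, defined for $0\leq t<t_*<\infty$. Then there are $Y_0\in\mathfrak X^\infty_{vol}(\TT^{24})$ and constants $\mu,C_0>0$ such that, for every input $s$, the solution $X$ with datum $Y_0+\xi(s)Y_1$ satisfies:
\begin{enumerate}
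\item If $T$ does not halt on $s$, then $X$ exists for all $t\geq0$ and is bounded in every $C^k$ norm.
\item If $T$ halts on $s$ after $N$ steps, there is a time $t_h\in[N/C_0,C_0N]$ such that $X$ is smooth for $0\leq t<t_h+t_*/\mu$. For $t\geq t_h$, its component along $\TT^3$ is $\mu\,v(x,\mu(t-t_h))$, where $x\in\TT^3$.
\end{enumerate}
\end{theorem}

We shall apply it to the solution given by the next result.

\begin{theorem}[Theorem 1.1 in~\cite{ABC}]\label{T.ABC}
There is a smooth solution $v$ to the unforced Euler equations on the flat torus $\TT^3$, defined for $0\leq t<t_*$ with $0<t_*<\infty$, such that $|\curl v(0,t)|\to\infty$ as $t\uparrow t_*$.
\end{theorem}

\section{A Turing complete mechanical system in $\RR^4$}\label{S:mech}

In this section we simulate $T$ by Newton's equation for a special kind of potential. Points of $\RR^4$ are written $Q=(\tau,q)$, where $\tau$ plays the role of a clock and $q\in\RR^3$ stores a code. Consider the linear forms
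\[
\ell_0=\tau\,,\qquad \ell_j=\tau+w_j\cdot q\quad(j=1,2,3)\,,
\]
where $w_1=e_1$, $w_2=e_1+e_2$ and $w_3=e_1+e_3$.

Fix a smooth even function $\theta\geq0$ of integral $1$ supported in $(-\frac1{100},\frac1{100})$. Let $S_0(\sigma)=\int_{-\infty}^\sigma\theta$ and $S=\theta*S_0$. The function $S$ is nondecreasing, and it passes from $0$ to $1$ inside $[-\frac1{50},\frac1{50}]$. We call $hS(\sigma-\sigma_0)$ a \emph{step} of height $h$. A \emph{profile} is a finite sum of steps whose heights add up to zero, so it has compact support. A \emph{slab} of height $h$ and length $A\geq0$ is a translate of the profile $h(S(\sigma)-S(\sigma-A))$.

\begin{definition}
A \emph{device} is a potential $U(Q)=\sum_{j=0}^3U_j(\ell_j(Q))$, where each $U_j$ is a profile. The \emph{ray} of $q\in\RR^3$ is the solution to $\ddot Q=-\nabla U(Q)$ that equals $(t,q)$ for very negative $t$. The device \emph{realizes} a map $\phi:K\to\RR^3$, where $K\subset\RR^3$ is compact, if for each $q\in K$ the ray of $q$ has the form $(t+\mathrm{const},\phi(q))$ for all large $t$.
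\end{definition}

Suppose that $U$ realizes $\phi$. By compactness of $K$ and continuous dependence on the initial condition, there is a common time after which, on all these rays, each $\ell_j$ is increasing and has passed the support of $U_j$. So the force only acts in a bounded region and during a bounded time. A translation in $\tau$ takes devices to devices. We may therefore \emph{append} a second device to the first one, by translating it far enough in $\tau$ and adding the potentials. Hence compositions of realizable maps are realizable.

Let us compute the effect of a single profile $U_j$, with $j\geq1$ and $|U_j|\leq1/10$, on a trajectory that arrives with velocity $(u,0)$, $u\geq1$. The velocity changes by multiples of $\nabla\ell_j$, and $\sigma=\ell_j(Q)$ satisfies
\[
\dot\sigma^2=u^2-2|\nabla\ell_j|^2U_j(\sigma)>0\,.
\]
So the trajectory crosses the profile, recovers its velocity, and has its $q$-component translated by $\Delta(u,U_j)w_j$, where
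\begin{equation}\label{eq:Delta}
\Delta(u,U_j)=\frac1{|\nabla\ell_j|^2}\int_\RR\Big(1-\big(1-2|\nabla\ell_j|^2u^{-2}U_j(\sigma)\big)^{-1/2}\Big)\,d\sigma\,.
\end{equation}
A profile $U_0\leq1/10$ is crossed with no change in $q$.

\begin{lemma}\label{L:dil}
Let $j\in\{1,2,3\}$, $w=w_j$ and $r\in\RR$. The maps $q\mapsto q+rw$ and $q\mapsto\exp(rww^T)q$ are realizable on any compact set $K$. The devices can be chosen to involve only $\ell_0$ and $\ell_j$, with profiles bounded by $1/10$ in absolute value.
\end{lemma}

\begin{proof}
By~\eqref{eq:Delta}, slabs of height $\pm1/10$ and arbitrary length give all the translations along $w$. It is then enough to realize a map that preserves the component of $q$ orthogonal to $w$, and acts on $w\cdot q$ as an affine map with any prescribed positive slope.

Write the velocity as $\dot Q=\alpha\nabla\ell_0+\beta\nabla\ell_j$, and put $\gamma=|\nabla\ell_j|^2=1+|w|^2$. Then
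\[
\ell_0(\dot Q)=\alpha+\beta\,,\qquad \ell_j(\dot Q)=\alpha+\gamma\beta\,.
\]
A step in $U_0$ only changes $\alpha$, and a step in $U_j$ only changes $\beta$. Let $\Gamma$ be a closed polygon in the $(\alpha,\beta)$-plane with sides parallel to the axes, which starts at $(1,0)$ and stays close to this point. To each horizontal side we assign a step in $U_0$, and to each vertical side a step in $U_j$, whose height is the loss of kinetic energy along that side.

We place these steps one after another. Both $\ell_0$ and $\ell_j$ increase along the rays. Once all the rays from $K$ have crossed a step, we put the next one beyond all the values that its linear form has taken so far. Then each ray crosses the steps one at a time and in the prescribed order, and its velocity runs along $\Gamma$. The sum of all the heights is zero, and the heights in $U_0$ add up to $-\oint_\Gamma(\alpha+\beta)\,d\alpha$. So we obtain a device provided that
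\begin{equation}\label{eq:area}
\oint_\Gamma\beta\,d\alpha=0\,.
\end{equation}

Between two steps the rays are parallel. In the plane with coordinates $(\tau,w\cdot q)$, they are labeled by the quantity $\nu=\dot\tau\,(w\cdot q)-\tau\,(w\cdot\dot q)$, which equals $w\cdot q$ before and after the device. A step in the form $\ell\in\{\ell_0,\ell_j\}$ is invariant under the translation of this plane that preserves $\ell$ and increases $w\cdot q$ by one. This translation increases $\nu$ by $\ell(\dot Q)$. Therefore the step acts on $\nu$ as an affine map, whose slope is the ratio of the values of $\ell(\dot Q)$ after and before the crossing. The logarithm of the total slope is thus
\[
\oint_\Gamma\omega\,,\qquad\text{where}\quad\omega=\frac{d\alpha}{\alpha+\beta}+\frac{\gamma\,d\beta}{\alpha+\gamma\beta}\,.
\]
At the points of the axis $\beta=0$ we have $d\omega=(1-\gamma)\alpha^{-2}\,d\alpha\wedge d\beta$.

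Let $\Gamma$ run in opposite senses around two squares of side $\varrho\leq1/100$, with lower left corners $(1,0)$ and $(1.01,0)$, going from one to the other and back along the axis. Then~\eqref{eq:area} holds and the profiles are bounded by $1/10$. Moreover, $\oint_\Gamma\omega=c\varrho^2+O(\varrho^3)$ with $c\neq0$. Varying $\varrho$ and reversing $\Gamma$ gives all the slopes close to $1$. Appending several such devices gives all the positive slopes.
\end{proof}

\begin{lemma}\label{L:pw}
Let $I_1<\dots<I_n$ be compact intervals. Let $f$ be an increasing map on their union that is affine with positive slope on each of them. Assume that the gaps between consecutive intervals, and between their images, have length at least $1/2$. Then $q\mapsto(f(q_1),q_2,q_3)$ is realizable on any compact set on which $q_1\in\bigcup I_i$.
\end{lemma}

\begin{proof}
We first show that the length of one gap can be changed. After a translation, assume that the gap contains $(-\frac14,\frac14)$. Take
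\[
U_0=-\tfrac32\big(S(\tau)-S(\tau-A)\big)\,,\qquad U_1=h\big(S(\sigma+\tfrac1{100})-S(\sigma-\tfrac1{100})\big)\,,
\]
with $A$ large and $|h|$ small. The rays with $q_1\geq1/4$ cross $U_1$ before the first step of $U_0$, with incoming speed $1$. Those with $q_1\leq-1/4$ cross it between the two steps of $U_0$, with incoming speed $2$. Each of the two groups is translated rigidly. By~\eqref{eq:Delta}, the length of the gap changes by
\[
\Delta(1,U_1)-\Delta(2,U_1)=-\tfrac{3}{200}\,h+O(h^2)\,.
\]
These values cover a neighborhood of zero that does not depend on the intervals. Iterating, we can give the gap any length $\geq1/2$. This proves the lemma when all the slopes are $1$.

To change the slope on a single interval $I_i$, take the device of Lemma~\ref{L:dil} for this interval, with $j=1$. A ray with $|q_1|$ large enough crosses the two profiles of this device one after the other, so it is merely translated by a fixed amount. We therefore move the other intervals far away from $I_i$ and then apply the device, which preserves their order and leaves large gaps. We do this for each $i$, and finally translate all the intervals to their prescribed positions.
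\end{proof}

\begin{proposition}\label{P:gates}
The following maps are realizable on a compact set $K\subset\RR^3$:
\begin{enumerate}
\item Any linear map with positive determinant.
\item The substitution $q_i\mapsto f_{[q_j]}(q_i)$, where $i\neq j$, the $f_n$ are increasing affine maps, and $|q_j-[q_j]|\leq1/5$ on $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The finite products of the matrices $\exp(rw_jw_j^T)$ form the connected Lie group whose Lie algebra is generated by the three matrices $A_j=w_jw_j^T$. For $i\neq j$ we have $w_i\cdot w_j=1$, and so
\[
[A_i,A_j]=w_iw_j^T-w_jw_i^T\,,\qquad [A_i,[A_i,A_j]]=|w_i|^2(w_iw_j^T+w_jw_i^T)-2A_i\,.
\]
The Lie algebra thus contains all the matrices $w_iw_j^T$, which span $\mathfrak{gl}(3,\RR)$. Item (1) now follows from Lemma~\ref{L:dil}. Conjugating by cyclic permutations, we see that Lemma~\ref{L:pw} applies to any of the three coordinates.

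For item (2), fix a number $D$ and perform the following operations in order: replace $q_j$ by $q_j+[q_j]$, add $Dq_j$ to $q_i$, undo the first operation, and subtract $Dq_j$ from $q_i$. Each of them is realizable, and their net effect is to add $D[q_j]$ to $q_i$. Let $I$ be a compact interval containing the original values of $q_i$. If $D$ is large, the map $Dn+r\mapsto Dn+f_n(r)$, defined on the finitely many relevant intervals $Dn+I$, satisfies the hypotheses of Lemma~\ref{L:pw}. We apply it to $q_i$, and then subtract $D[q_j]$ in the same way as we added it.
\end{proof}

We now add a cliff to the potential, over which the mass point falls exactly when the machine halts. The device $U'$ below will be used to read the input.

\begin{proposition}\label{P:mech}
There are devices $U,U'$ and numbers $C$ and $R\geq100$ such that the following holds for all sufficiently large $\lambda$, when the term $-\lambda S(q_1-C)$ is added to both potentials.
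\begin{enumerate}
\item On $K_T+[0,10]e_2$, the device $U'$ realizes the map that doubles $q_2$ if $[q_1]=0$, and is the identity otherwise.
\item If $q\in K_T$ codes a configuration whose successor is not halting, its ray leaves $U$ with velocity $(1,0)$, at a code of the successor.
\item If the successor is halting, the ray leaves $U$ with a velocity $(u,\Lambda,0,0)$ that does not depend on $q$. Here $1/2<u<2$, and $\Lambda\to\infty$ as $\lambda\to\infty$.
\end{enumerate}
Moreover, $|C|\leq R-1$ and all the profiles are supported in $[-R+1,R-1]$. Each of these rays consists of two half-lines, on which no force acts, joined by an arc of uniformly bounded duration in the ball $|Q|\leq R$.
\end{proposition}

\begin{proof}
Lemma~\ref{L:step} and Proposition~\ref{P:gates} give a device $U'$ as in (1), for the moment without the cliff, and a device $U^\circ$ that takes each $q\in K_T$ to a code of the successor. After $U^\circ$ we have $q_1\leq10m-0.9$ if the successor is not halting, and $10m\leq q_1\leq10m+10$ if it is.

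We obtain $U$ by appending to $U^\circ$ two consecutive slabs in the form $\ell_1$. The first has height $-1/10$. A ray that crosses it has $\dot q_1\geq0$ and is translated by an amount $D$, which is as large as we wish. Between the two steps of this slab the velocity is a constant $(u_0,z,0,0)$, with $1<u_0<3/2$ and $z>0$. The second slab has height $1/10$, so that $\dot q_1\leq0$ in it, and we choose its length so that it translates by $-D$. Put $C=10m+D-1/2$. We take $D\geq20$ so large that $q_1<C-1$ along all the rays of $U^\circ$ and $U'$ under consideration. The rays in (1) and (2) then satisfy $q_1\leq C-0.4$ throughout, so they never feel the cliff.

Consider a ray as in (3). While it crosses one step of the first slab, $q_1$ grows by at most $1/25$, because $0\leq\dot q_1\leq\ell_1(\dot Q)$. Hence, without the cliff, it would traverse the region $|q_1-C|\leq1/50$ between the two steps of that slab. This remains true with the cliff, which increases $\dot q_1$ and does not affect $\dot\tau$. After the cliff the velocity is $(u_0,(z^2+2\lambda)^{1/2},0,0)$.

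In the rest of the two slabs, $\dot\tau-\dot q_1$ and $\ell_1(\dot Q)^2+4U_1$ are conserved. So the outgoing velocity does not depend on $q$, and $\dot\tau$ and $\dot q_1$ only change by $O(\lambda^{-1/2})$. For large $\lambda$ we thus have $1/2<\dot\tau<2$ and $\dot q_1>0$, and the ray does not meet the other profiles again. Since $\tau+q_1$ is bounded until the ray leaves the slabs, the arc has bounded duration and lies in a ball independent of $\lambda$. It only remains to take $R$ large.
\end{proof}

\section{Charged fluids on a flat torus}\label{S:charged}

In this section we explain how a fluid can be subjected to forces that depend on the particle. The construction is a variant of the warped products of~\cite{T3}.

Let $\TT_L=\RR/L\ZZ$ and $B=\TT_L^d$. Fix smooth maps $\cA:\RR^k\times B\to\RR^d$ and $\cV:\RR^k\times B\to\RR$. We assume that $\cA(c,y)$ is linear in $c$, and that $\cV(c,y)$ is a polynomial in $c$ of degree at most two.

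\begin{definition}
A \emph{charged flow} consists of a smooth map $c:B\to\RR^k$, called the charges, a smooth family $\Phi_t$ of volume-preserving diffeomorphisms of $B$, smooth momenta $p_t:B\to\RR^d$, and a smooth pressure $\pi(y,t)$. We require that, for each label $a\in B$, the curve $(\Phi_t(a),p_t(a))$ solve Hamilton's equations for
\begin{equation}\label{eq:ham}
\tfrac12|p|^2+p\cdot\cA(c(a),y)+\cV(c(a),y)+\pi(y,t)\,.
\end{equation}
\end{definition}

\begin{proposition}\label{P:lift}
For each small $\kappa>0$ there is a metric $g$ on $M=B\times\TT_L^{k+1}$, depending only on $\kappa$, $\cA$ and $\cV$, with the following property. For every charged flow, the field $X$ whose dual one-form has components
\begin{equation}\label{eq:dual}
X^\flat=\big(p_t,\ \kappa^{-1},\ \kappa^{-1}c\big)\circ\Phi_t^{-1}
\end{equation}
solves the Euler equations on $(M,g)$, and its component along $B$ is $\dot\Phi_t\circ\Phi_t^{-1}$. As $\kappa\to0$, the metric $g$ converges in $C^\infty$ to the flat one.
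\end{proposition}

\begin{proof}
Let $(y,z)$ be the coordinates on $M$, and let $(p,\gamma_0,\gamma)\in\RR^d\times\RR\times\RR^k$ be the conjugate momenta. The expression
\[
H=\tfrac12|p|^2+\tfrac12|\gamma|^2+\tfrac12G(y)\gamma_0^2+\kappa\,p\cdot\cA(\gamma,y)+\kappa^2\gamma_0^2\,\cV(\gamma/\gamma_0,y)
\]
is a quadratic form in the momenta. The determinant of $2H$ is an affine function of $G(y)$, and it tends to $G(y)$ as $\kappa\to0$. For small $\kappa$ there is thus a unique smooth function $G$ that makes this determinant equal to $1$, and $G\to1$ in $C^\infty$. We let $g$ be the metric whose inverse is $2H$. Its volume form is the standard one.

A family of volume-preserving diffeomorphisms of $M$ is the flow of a solution to~\eqref{eq:euler} if and only if each particle path satisfies Newton's equation with potential $P$. Equivalently, each path must solve Hamilton's equations for $H+P$. Take $P=\pi-G/(2\kappa^2)$. Since $H+P$ does not depend on $z$, the momenta $(\gamma_0,\gamma)$ are conserved, and we give them the value $\kappa^{-1}(1,c(a))$. Up to a constant, $H+P$ then reduces to~\eqref{eq:ham}, so the equations for $(y,p)$ hold. The equations for $z$ are solved by integration. They give maps of the form $(a,z)\mapsto(\Phi_t(a),z+Z_t(a))$, which are volume-preserving diffeomorphisms.
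\end{proof}

The next observation lets the pressure turn a force acting on a thin layer of fluid into a uniform acceleration. From now on, when its argument lies in $\TT_L$, the function $\theta$ is extended $L$-periodically.

\begin{lemma}\label{L:piston}
Let $\ell$ be a nonzero linear form with integer coefficients, $V\in C^\infty(\TT_L)$ and $r\in\RR$. There is a function $\pi_r\in C^\infty(B)$, depending smoothly on $r$, such that
\[
-L\,\theta(\ell(y)-r)\,V'(\ell(y))\,\nabla\ell-\nabla\pi_r(y)=-(\theta*V)'(r)\,\nabla\ell\,.
\]
\end{lemma}

\begin{proof}
Since $\theta$ is even, the periodic function $\sigma\mapsto-L\theta(\sigma-r)V'(\sigma)$ has mean $-(\theta*V)'(r)$. Subtract the mean, take the primitive with zero mean, and evaluate it at $\ell(y)$.
\end{proof}

\section{Exact control of the velocity}\label{S:control}

We now show that a fluid in uniform translation can be given exactly any small smooth velocity, by a suitable choice of the charges that it carries through a fixed field.

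\begin{proposition}\label{P:control}
Let $e\in\RR^4$, and let $F(a,y)$ be a smooth $4\times4$ matrix-valued function on $\TT_L^4\times\TT_L^4$ such that
\begin{equation}\label{eq:normal}
\int_{t_0}^{t_1}F(a,a+te)\,dt=I\qquad\text{for all }a\,.
\end{equation}
Let $u_*$ be a smooth divergence-free field on $\TT_L^4$. For every small $\epsilon>0$ there are a smooth map $\rho:\TT_L^4\to\RR^4$, a smooth family of volume-preserving diffeomorphisms $\eta_t(a)=a+te+\zeta_t(a)$, $t\in[t_0,t_1]$, with $|\zeta|\leq1$, and a smooth pressure $\pi$, such that
\begin{gather*}
\ddot\eta_t(a)=F(a,\eta_t(a))\rho(a)-\nabla\pi(\eta_t(a),t)\,,\\
\zeta_{t_0}=\dot\zeta_{t_0}=0\,,\qquad \dot\zeta_{t_1}=\epsilon\,u_*\circ\eta_{t_1}\,.
\end{gather*}
\end{proposition}

\begin{proof}
Following Ebin and Marsden~\cite{EM}, we write the problem as an ODE in the Sobolev space $H^4$. On $\TT_L^4$ we have $H^4\subset C^1$, the space $H^3$ is an algebra, and left composition with a smooth function is a smooth map on $H^4$. We denote by $H^3_0$ the functions in $H^3$ with zero mean, by $H^4_\sigma$ the divergence-free fields in $H^4$, and by $\PP$ the Leray projection onto $H^4_\sigma$, which preserves constant fields.

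\emph{Step 1: the equation.} The map $J(\zeta)=\det(I+D\zeta)-1$ is polynomial from $H^4$ to $H^3_0$. For $w\in H^4$, consider the one-form $\Omega_\zeta w=\sum_iw_i\,d(a_i+\zeta_i)$. Its differential $\sum_idw_i\wedge d(a_i+\zeta_i)$ lies in the space $\mathcal E$ of closed two-forms of class $H^3$ with zero mean. Define
\[
\cL_\zeta:H^4\to H^3_0\times\mathcal E\times\RR^4\,,\qquad \cL_\zeta w=\Big(DJ(\zeta)w,\ d(\Omega_\zeta w),\ \int\Omega_\zeta w\Big)\,,
\]
where the integral is taken componentwise. This bounded operator depends polynomially on $\zeta\in H^4$. For $\zeta=0$ it assigns to $w$ its divergence, its curl and its integral, so it is an isomorphism by Fourier series. Hence $\cL_\zeta$ is invertible for small $\zeta$.

Writing $f=F(a,a+te+\zeta)\rho$, we consider the system
\begin{equation}\label{eq:ode}
\ddot\zeta=f-w\,,\qquad w=\cL_\zeta^{-1}\big(DJ(\zeta)f+D^2J(\zeta)(\dot\zeta,\dot\zeta),\ 0,\ 0\big)\,,
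\end{equation}
with $\zeta_{t_0}=\dot\zeta_{t_0}=0$. This is a smooth ODE near the origin of $H^4\times H^4$, with parameter $\rho\in H^4$. For $\rho=0$ its solution is zero. So for small $\rho$ the solution exists on $[t_0,t_1]$, is small, and depends smoothly on $\rho$. By~\eqref{eq:ode} we have $\frac{d^2}{dt^2}J(\zeta)=0$, and thus $J(\zeta)\equiv0$. Being $C^1$-close to a translation, $\eta_t$ is a volume-preserving diffeomorphism.

\emph{Step 2: the final velocity.} For $\rho\in H^4_\sigma$, put
\[
\mathcal R(\rho,\epsilon)=\dot\zeta_{t_1}-\epsilon\,u_*\circ\eta_{t_1}\in H^4\,.
\]
This map is smooth because $u_*$ is smooth, and $\mathcal R(0,0)=0$. The linearization of~\eqref{eq:ode} at $\rho=0$ is $\ddot\zeta=\PP(F(a,a+te)\rho)$. By~\eqref{eq:normal}, the derivative of $\PP\mathcal R$ with respect to $\rho$ at the origin is the identity of $H^4_\sigma$. The implicit function theorem gives, for small $\epsilon$, a small $\rho$ with $\PP\mathcal R=0$.

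We also have $DJ(\zeta_{t_1})\mathcal R=0$. Indeed, $DJ(\zeta)\dot\zeta=\frac d{dt}J(\zeta)=0$, and $DJ(\zeta)(u_*\circ\eta)=(\Div u_*)\circ\eta=0$. The operator $w\mapsto(\PP w,DJ(\zeta)w)$ from $H^4$ to $H^4_\sigma\times H^3_0$ is an isomorphism for $\zeta=0$, and therefore for small $\zeta$. It follows that $\mathcal R=0$.

\emph{Step 3: smoothness.} We use the parameter trick of~\cite{EM,An}. For $h\in\RR^4$, replace $F$ and $u_*$ by $F(a+h,y+h)$ and $u_*(y+h)$. The ODE and the map $\mathcal R$ depend smoothly on $h$. The implicit function theorem provides a solution $\rho^{\epsilon,h}$ that is smooth in $(\epsilon,h)$ near the origin, and unique in a fixed ball of $H^4_\sigma$ centered at $0$. All the operations in~\eqref{eq:ode} commute with translations, and the ball is translation invariant. So uniqueness implies that
\[
\rho^{\epsilon,h}(a)=\rho^{\epsilon,0}(a+h)\,,\qquad \zeta_t^{\epsilon,h}(a)=\zeta_t^{\epsilon,0}(a+h)\,.
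\]
Evaluation at $a$ is a bounded functional on $H^4$, so the left-hand sides are smooth in $(t,h)$. Hence $\rho$ and $\zeta$ are smooth, and so is $w$.

Finally, the form $\Omega_\zeta w$ is closed and has zero mean, so it is the differential of a smooth function $\phi_t$. This means that $w=\nabla\pi\circ\eta_t$, with $\pi=\phi_t\circ\eta_t^{-1}$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

We first prove Theorem~\ref{T.launch}, by building a charged flow on $\TT_L^7$ with sixteen charges.

\begin{proof}[Proof of Theorem~\ref{T.launch}]
Take $U,U',C,R$ from Proposition~\ref{P:mech} and set $L=1000R$. Multiplying a metric by a constant does not change the Euler equations. So we may work on $\TT_L^{24}$, and regard $v$ as a solution on $\TT_L^3$. Let $B=\TT_L^3\times\TT_L^4$, with coordinates $(x,y)$ and labels $(a',a)$. The coordinates $y=(y_0,y_1,y_2,y_3)$ correspond to $Q=(\tau,q_1,q_2,q_3)$, and we apply the forms $\ell_j$ to both $y$ and $a$.

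\smallskip
\emph{Step 1: the fields.} Let $\chi_0,\chi_1,\chi_2$ be a smooth partition of unity on $\TT_L$, with $\chi_i$ supported within distance $200R$ of $iL/3$. Let $\psi:\TT_L\to[0,1]$ be smooth, equal to $0$ on $[-240R,240R]$ and to $1$ on $[260R,740R]$. Put
\[
\Psi(\alpha,\sigma)=\sum_{i=0}^2\chi_i(\alpha)\,\psi(\sigma-iL/3)\,,
\]
and denote its derivatives in $\sigma$ by primes. For all $\alpha$ we have
\begin{equation}\label{eq:Psi}
\Psi(\alpha,\alpha+r)=\begin{cases}0&\text{if }|r|\leq40R\,,\\ 1&\text{if }|r-500R|\leq40R\,.\end{cases}
\end{equation}

Replacing $S$ by $S_0$ in the profiles, we get functions $V_j\in C^\infty(\TT_L)$ such that $\theta*V_j$ is the periodization of $U_j(\sigma)+U'_j(\sigma-L/2)$. Here $U'_j$ are the profiles of $U'$. The support of $V_j$ lies in $[-R,R]\cup[499R,501R]$. Define $V^\pm\in C^\infty(\TT_L)$ on the period $[-100R,900R]$ by
\[
V^-(\sigma)=S_0(\sigma-C)-S_0(\sigma-750R)\,,\qquad V^+(\sigma)=S_0(\sigma-480R)-S_0(\sigma-750R)\,.
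\]
Finally, fix an embedding $E:\TT_L^3\to\RR^4$.

We take $\cV=\cV_1+\cV_2+\cV_3+\cV_4$ and $\cA$ as follows, with the charges already substituted:
\begin{align*}
\cV_1&=\sum_{j=0}^3L\,\theta(\ell_j(a))\,V_j(\ell_j(y))\,,\\
\cV_2&=-\lambda L\,\theta(a_1)\,V^-(y_1)\,,\\
\cV_3&=-\Lambda^2\big(\varsigma_0\,\Psi(a_1,y_1)+\Psi'(a_1,y_1)\ \varsigma\cdot E(x)\big)\,,\\
\cV_4&=\tfrac12\Lambda^2L\,\theta(a_1+\zeta_*)\,V^+(y_1)\,,\\
\cA&=\xi\,\Psi'(a_0,y_0)\,\partial_{y_2}\,.
\end{align*}
Here $\xi=\xi(s)\in[0,10)$. The functions $\varsigma_0\in\RR$, $\varsigma\in\RR^4$ and $\zeta_*\in[-1,1]$ of $(a',a_1)$, and the constants $\lambda$ and $\Lambda$, are chosen in Step~2. The term $\cV_1$ runs the machine, $\cV_2$ is the cliff, $\cV_3$ creates the flow $v$, and $\cV_4$ stops the mass point after its fall. The term $\cA$ reads the input.

Let us count the charges. In $\cV_1$, $\cV_2$ and $\cV_4$ they are the six coefficients of $V_j$ and $V^\pm$. In $\cV_3$ they are $\Lambda^2\varsigma_0$, the four components of $\Lambda^2\varsigma$, and $\chi_1(a_1)$, $\chi_2(a_1)$. Since $\chi_0=1-\chi_1-\chi_2$, the term $\cV_3$ has degree two in these seven charges. In $\cA$ they are the three functions $\xi\chi_i(a_0)$. This makes sixteen charges. Proposition~\ref{P:lift} therefore gives a nearly flat metric $g$ on a torus of dimension $7+16+1=24$, which depends neither on $v$ nor on $s$.

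The following facts will be used repeatedly.
\begin{itemize}
\item A summand of $\cV_1$, $\cV_2$ or $\cV_4$ involves one linear form $\ell$ and one function $V$. It exerts no force on a particle if $\ell(y)-\ell(a)$ is at distance more than $2$ from the support of $V'$.
\item By~\eqref{eq:Psi}, $\cV_3$ exerts no force if $y_1-a_1$ is within $40R$ of $0$ or of $500R$.
\item Likewise, $\cA$ and its derivatives vanish if $y_0-a_0$ is within $40R$ of $0$ or of $500R$.
\end{itemize}

\smallskip
\emph{Step 2: choice of the charges.} Consider the torus $\TT_L^4$ with coordinates $(x,y_1)$ and labels $(a',a_1)$. Given $\rho=(\rho',\rho_4)\in\RR^3\times\RR$, set
\[
\varsigma_0=\rho_4\,,\qquad \varsigma=DE\,(DE^TDE)^{-1}\rho'\,,
\]
with $DE$ evaluated at $a'$. The force $-\nabla\cV_3$ is then of the form $\Lambda^2F\rho$, where
\[
F\rho=\Big(\Psi'\,DE(x)^T\varsigma,\ \ \Psi'\,\varsigma_0+\Psi''\,\varsigma\cdot E(x)\Big)\,.
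\]
By~\eqref{eq:Psi}, the matrix $F$ satisfies~\eqref{eq:normal} with $e=\partial_{y_1}$ and $[t_0,t_1]=[30R,470R]$.

Apply Proposition~\ref{P:control} with $u_*=(v(x,0),0)$, and fix the resulting $\epsilon$, $\rho$ and $\eta_t$. This defines $\varsigma_0$ and $\varsigma$. Let $\zeta_*$ be the $y_1$-component of $\zeta_{t_1}$. None of these objects depends on $\lambda$. Now choose $\lambda$ so large that Proposition~\ref{P:mech} applies and its number $\Lambda$ satisfies
\begin{equation}\label{eq:fast}
\frac{471R+t_*/\epsilon}{\Lambda}\leq1\,.
\end{equation}
We put $\mu=\epsilon\Lambda$.

\smallskip
\emph{Step 3: the computation.} We start with
\[
(x,y)=(a',\,a+(10R,0,0,0))\,,\qquad p=\partial_{y_0}\,,
\]
and follow the clock $\tau=y_0-a_0$, which will be the same for all the particles. As long as the machine has not halted, the motion alternates between two regimes. In both of them $x=a'$ and $|y_1-a_1|\leq R$, so $\cV_3$ and $\cV_4$ exert no force.

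(a) Suppose that $\tau$ is within $10R$ of a multiple of $L/2$. We take $y=a+Q(t)$ and $p=(0,\dot Q)$. The term $\cA$ is inactive. By Lemma~\ref{L:piston}, there is a pressure for which the equations of all the particles reduce to Newton's equation for $Q$. Its potential is $-\lambda S(q_1-C)$ plus a copy of $U$ centered at a multiple of $L$, or a copy of $U'$ centered at an odd multiple of $L/2$. So $Q$ follows one of the rays of Proposition~\ref{P:mech}.

(b) Suppose that $\tau$ lies in $[10R,490R]$ or in $[510R,990R]$ modulo $L$. Let $q$ be the position reached at the beginning of this interval, and let $\Psi_{in}\in\{0,1\}$ be the value of $\Psi(a_0,a_0+\tau)$ at that moment. We take
\[
\dot\tau=1\,,\quad p=\partial_{y_0}\,,\quad \pi=0\,,\quad y=a+(\tau,q)+\xi\big(\Psi(a_0,a_0+\tau)-\Psi_{in}\big)\partial_{y_2}\,.
\]
This map is a shear, so it preserves volume. Each $\ell_j(y)-\ell_j(a)$ stays in $[7R,493R]$ or in $[507R,993R]$ modulo $L$, so $\cV_1$ exerts no force. Neither does $\cV_2$, because $q_1\leq10m<C-2$. The term $p\cdot\cA$ does not change $p$, because the $y_2$-component of $p$ is zero, and it contributes the correct value to $\dot y_2$. Hence Hamilton's equations hold. By~\eqref{eq:Psi}, at the end of the interval all the particles again have the same displacement. It has changed by $\xi e_2$ in the first interval, and by $-\xi e_2$ in the second one.

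Near the times at which the regime changes, both descriptions give the same uniform translation with zero pressure. So they fit together smoothly.

During one revolution of the clock, $q$ is thus translated by $\xi e_2$, goes through $U'$, is translated by $-\xi e_2$, and goes through $U$. In the first revolution we start from $q=0$, and the first three operations produce $(0,\xi,0)$. This is a code of the initial configuration. In the later revolutions the state is not $0$, so $[q_1]\geq10$, the device $U'$ acts as the identity, and the first three operations cancel. In all cases $U$ then performs one step of the machine. The duration of a revolution is bounded above and below by positive constants.

By Proposition~\ref{P:lift}, this charged flow gives a solution $X$ to the Euler equations on $(\TT_L^{24},g)$. The initial positions and momenta do not depend on $s$, and the charges are affine in $\xi$. So~\eqref{eq:dual} shows that the initial datum has the form $Y_0+\xi Y_1$. Explicitly,
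\[
Y_1=\kappa^{-1}\sum_{i=0}^2\chi_i(y_0-10R)\,\partial_{z_i}\,,
\]
where $z_0,z_1,z_2$ denote the coordinates conjugate to the three charges of $\cA$. This field is divergence-free and independent of $v$. The field $Y_0$ is divergence-free because $Y_0+\xi Y_1$ is.

Suppose that $T$ never halts. Then the construction continues for all $t\geq0$. In each regime, formula~\eqref{eq:dual} expresses $X$ as a smooth function of the point of $\TT_L^{24}$ and of the parameters $\tau$ mod $L$, $q$, $\dot Q$ and $\xi$. These parameters stay in a compact set. This proves item (1).

\smallskip
\emph{Step 4: halting.} Suppose now that $T$ halts at step $N$. In its $N$-th passage through $U$, the point $Q$ acquires the velocity $(u,\Lambda,0,0)$, at a position with $|Q|\leq R$, where $\tau$ is taken modulo $L$. From then on we keep $q_2$, $q_3$ and $\dot\tau=u$ constant, and we let $y_i=a_i+Q_i$ for $i=0,2,3$. By~\eqref{eq:fast}, the motion that we are about to describe lasts at most one unit of time. Hence $|\tau|\leq R+2$ throughout, and $\cA$ remains inactive. The summand $j=0$ of $\cV_1$ is balanced by the pressure of Lemma~\ref{L:piston}, since $\tau$ has passed the support of $U_0$.

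We first let the fluid translate uniformly, as in regime (a), until $q_1=30R$. From this moment on we shall have
\[
29R\leq y_1-a_1\leq482R\,.
\]
For $j=1,2,3$ it follows that $\ell_j(y)-\ell_j(a)\in[20R,490R]$ modulo $L$. So the other summands of $\cV_1$ exert no force, and neither does $\cV_2$. It only remains to solve the equations for $(x,y_1)$ in the potential $\cV_3+\cV_4$.

Let $q_1$ continue to grow at speed $\Lambda$ from $30R$ to $470R$, and let $t_h$ be the time at which it reaches $470R$. On this interval we take
\[
(x,y_1)=\eta_{q_1(t)}(a',a_1)\,.
\]
Here $y_1-a_1\leq471R$, so $\cV_4$ exerts no force. Speeding up time by a factor $\Lambda$ multiplies accelerations by $\Lambda^2$, so Proposition~\ref{P:control} shows that the equations hold, with the pressure multiplied by $\Lambda^2$. At time $t_h$ the velocity field on this four-dimensional torus is exactly $(\mu v(x,0),\Lambda)$, and $y_1=a_1+\zeta_*+470R$.

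For $t_h\leq t<t_h+t_*/\mu$, let $x$ follow the flow of $\mu v(x,\mu(t-t_h))$, which solves the Euler equations on $\TT_L^3$. Set $y_1=a_1+\zeta_*+q_1(t)$, where
\[
\ddot q_1=-\tfrac12\Lambda^2S'(q_1-480R)\,,\qquad q_1(t_h)=470R\,,\qquad\dot q_1(t_h)=\Lambda\,.
\]
Then $\dot q_1^2=\Lambda^2(1-S(q_1-480R))$. The points where $S(q_1-480R)=1$ are equilibria, so they are never reached, and $q_1$ stays in $[470R,480R+1]$. Consequently $\cV_3$ exerts no force. The charge of $\cV_4$ now equals $\frac12\Lambda^2L\,\theta(y_1-q_1(t))$, so Lemma~\ref{L:piston} shows that the equation for $y_1$ holds, with a pressure that depends only on $y_1$ and $t$. The equation for $x$ holds after adding the pressure of the rescaled solution $v$. The motion preserves volume, since it is the composition of $\eta_{t_1}$ with the flow of a divergence-free field.

Near the two junctions, at $q_1=30R$ and at $q_1=470R$, no force acts on $(x,y_1)$. There the motion of $(x,y_1)$ is an unforced Euler flow on $\TT_L^4$, and the positions and velocities on the two sides agree. By local existence and uniqueness, the pieces fit together smoothly.

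We have obtained a charged flow on $[0,t_h+t_*/\mu)$, and $t_h$ is comparable to $N$. Proposition~\ref{P:lift} now yields item (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Apply Theorem~\ref{T.launch} to a universal Turing machine $T$ and to the solution $v$ of Theorem~\ref{T.ABC}. From any machine and any finite input one computes a finite input $s$ on which $T$ halts if and only if the given machine does. The number $\xi(s)$ is rational.

If $T$ does not halt on $s$, the solution is global and bounded in every $C^k$ norm. If it halts, item (2) of Theorem~\ref{T.launch} shows that $\|X\|_{C^1}\to\infty$ as $t\uparrow t_h+t_*/\mu$. By uniqueness, $X$ is the maximal smooth solution with the given datum, so this solution blows up. An algorithm deciding blow-up for rational $\xi$ would therefore decide the halting problem.
\end{proof}

\section{Final remark: oracles}\label{S:oracle}

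Theorem~\ref{T.launch} holds for infinite inputs, with a metric and vector fields that do not depend on the input. We can therefore write a complete description of these objects on the tape, and Theorem~\ref{T.oracle} follows from Turing's diagonal argument.

\begin{proof}[Proof of Theorem~\ref{T.oracle}]
For $n\in\NN$ and $Z\subset\NN$, let $s^{n,Z}$ be the input that has a $1$ in the cells $2i$ with $0\leq i<n$ and in the cells $2i+1$ with $i\in Z$, and is blank elsewhere. There is a single machine $T$ that halts on $s^{n,Z}$ if and only if the $n$-th oracle machine, with oracle $Z$, halts on the input $n$. Apply Theorem~\ref{T.launch} to $T$ and to the solution of Theorem~\ref{T.ABC}, obtaining $g$, $Y_0$ and $Y_1$.

Now choose a set $Z$ that encodes rational approximations, to every precision, of the components of $g$, $Y_0$, $Y_1$ and of all their derivatives at all rational points. We have $\xi(s^{n,Z})=\xi_n+\xi_Z$, where
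\[
\xi_n=\sum_{0\leq i<n}b^{-2i}\in\mathbb Q\,,\qquad \xi_Z=\sum_{i\in Z}b^{-2i-1}\,.
\]
Put $\widetilde Y_0=Y_0+\xi_ZY_1$. The solution with datum $\widetilde Y_0+\xi_nY_1$ blows up if the $n$-th machine with oracle $Z$ halts on $n$, and is global and bounded in every $C^k$ norm otherwise. Since an oracle machine may ignore its oracle, the triple $(g,\widetilde Y_0,Y_1)$ satisfies Theorem~\ref{T.main}.

All the queries about this triple can be answered using $Z$. An algorithm deciding blow-up with the help of such queries would thus decide, with oracle $Z$, the halting problem for machines with oracle $Z$. This is impossible.
\end{proof}

\end{document}
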